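# CKM-induced CP violation in the RG evolution of the real 2HDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical scans have shown that new CP-violating phases spread between the Yukawa and scalar sectors of the Two-Higgs-Doublet Model (2HDM) when dimension-four couplings break its $\mathbb Z_2$ symmetry. We show analytically that no new phase is needed. Starting from a real potential and real Yukawa alignment, the CKM phase makes the potential complex under 2-loop renormalization group evolution if and only if there is such a hard $\mathbb Z_2$ breaking. We obtain the leading imaginary part in closed form for every kind of hard breaking. In the aligned model it appears at five loops, the lowest order allowed, and vanishes only for quark couplings of type I or II. For soft breaking we find a non-zero but ultraviolet finite CP-odd term in the four-scalar vertex. Whether that model also has a CP-odd divergence at higher order remains open.

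**Keywords:** Two-Higgs-Doublet Model, CP violation, renormalization group equation, Jarlskog invariant

## 1 Introduction

The Two-Higgs-Doublet Model (2HDM) is a standard setting for physics beyond the Standard Model (SM), in part because its scalar sector can violate CP [1]. Electric dipole moments leave little room for new phases, so most analyses take the potential to be real and keep the CKM phase as the only source of CP violation. Flavor-changing neutral currents are avoided either with a softly broken $\mathbb Z_2$ symmetry [2] or with the weaker assumption of Yukawa alignment [3]. The aligned model with real parameters is the subject of global fits [4].

Renormalization Group (RG) evolution can carry a phase from one sector to another. Oredsson and Rathsman [5] studied this with 2-loop parameter scans. They introduced new phases in the potential or in the Yukawa couplings, and found that these spread to the other sector once the $\mathbb Z_2$ breaking is hard.

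Fontes, Löschner, Romão and Silva [6] then argued that the CKM phase itself should leak into a real potential. They computed the leading pole of the 3-loop pseudoscalar tadpole in the softly broken model, but it cancels. De Lima and Logan [7] explained this by the need for twelve Yukawa vertices. They argued for a further cancellation at six loops and expect a divergence at seven, whose coefficient has not been computed. They also displayed the 1-loop leak caused by general complex Yukawa couplings. To our knowledge, no non-zero leak has been calculated in a 2HDM whose only phase is that of the CKM matrix.

In this work we calculate it for every kind of hard $\mathbb Z_2$ breaking. This removes the need for new phases from the conclusion of ref. [5] and turns it into a necessary and sufficient condition. The calculation can be done by hand, because the highest logarithms at five and six loops are fixed by the 1- and 2-loop RG Equations (RGEs).

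Several ingredients are borrowed. Looking at the leading pole is the strategy of ref. [6]. The counting of Yukawa vertices and the use of an up-down exchange symmetry come from ref. [7], and similar counting goes back to ref. [8]. Expansions in products of Yukawa matrices are familiar from minimal flavor violation [9].

We fix the notation in section 2 and state the main result in section 3. Section 4 collects general constraints on the leak, and section 5 solves the RGEs near a $\mathbb Z_2$ symmetric quark sector. The results are derived in section 6 and discussed in section 7. Two appendices contain the algebra.

## 2 The 2HDM

With $K_{ab}=\Phi_a^\dagger\Phi_b$, the potential is

$$
\begin{aligned}
V={}&m_{11}^2K_{11}+m_{22}^2K_{22}+\tfrac12\lambda_1K_{11}^2+\tfrac12\lambda_2K_{22}^2+\lambda_3K_{11}K_{22}+\lambda_4K_{12}K_{21}\\
&+\left[-m_{12}^2K_{12}+\tfrac12\lambda_5K_{12}^2+(\lambda_6K_{11}+\lambda_7K_{22})K_{12}+\text{h.c.}\right].
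\end{aligned}\tag{2.1}
$$

Its CP-odd quartic part is

$$
V_{\rm odd}=-2\,\mathrm{Im}K_{12}\left[\mathrm{Im}\lambda_5\,\mathrm{Re}K_{12}+\mathrm{Im}\lambda_6\,K_{11}+\mathrm{Im}\lambda_7\,K_{22}\right].\tag{2.2}
$$

In the Higgs basis we write $H_a$ and $Z_i$ in place of $\Phi_a$ and $\lambda_i$.

### 2.1 The Yukawa sector

The Yukawa couplings are

$$
-\mathcal L_Y=\bar Q_L\tilde\Phi_a\Delta_aU_R+\bar Q_L\Phi_a\Gamma_aD_R+\bar L_L\Phi_a\Pi_aE_R+\text{h.c.}\tag{2.3}
$$

At the starting scale $\mu_0$, we take the potential to be real and impose real alignment,

$$
\Delta_a=n^U_aY_U,\qquad \Gamma_a=n^D_aY_D,\qquad \Pi_a=n^L_aY_L,\tag{2.4}
$$

where the $n^F$ are real unit vectors. In the Higgs basis, $n^F=(1,a_F)/\sqrt{1+a_F^2}$. We define

$$
\Phi_F=n^F_a\Phi_a,\qquad K_{FF'}=\Phi_F^\dagger\Phi_{F'},\qquad c=n^U\cdot n^D,
$$

and choose signs so that $0\le c\le1$. The quark couplings are of type I for $c=1$ and of type II for $c=0$.

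Let $u=Y_UY_U^\dagger$, $d=Y_DY_D^\dagger$ and $e=Y_LY_L^\dagger$. The CKM phase enters through

$$
\mathcal J=\mathrm{Im}\,\mathrm{Tr}(u^2d^2ud)=J\prod_{i>j}(u_i-u_j)(d_i-d_j),\tag{2.5}
$$

where $u_i$ and $d_i$ are eigenvalues and $J$ is the Jarlskog invariant [10]. In terms of the SM value, $\mathcal J=(1+a_U^2)^3(1+a_D^2)^3\mathcal J_{\rm SM}$, with $\mathcal J_{\rm SM}\approx2\times10^{-24}$ [7].

### 2.2 RG equations

We use the $\overline{\rm MS}$ scheme and set $\epsilon=1/(16\pi^2)$ and $t=\epsilon\ln(\mu/\mu_0)$. A dot means $\mathrm d/\mathrm dt$. A term $\epsilon^kt^n$ in a running coupling is of $(n+k)$-loop order. The terms with $k=0$ are fixed by the 1-loop RGEs, and those with $k=1$ by the 2-loop RGEs.

The 1-loop quark RGEs are [11]

$$
\begin{aligned}
\dot\Delta_a&=\Delta_a\Delta_b^\dagger\Delta_b-2\Gamma_b\Gamma_a^\dagger\Delta_b+\gamma\Delta_a+T^*_{ab}\Delta_b+G_U\Delta_a,\\
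\dot\Gamma_a&=\Gamma_a\Gamma_b^\dagger\Gamma_b-2\Delta_b\Delta_a^\dagger\Gamma_b+\gamma\Gamma_a+T_{ab}\Gamma_b+G_D\Gamma_a.
\end{aligned}\tag{2.6}
$$

Here $G_{U,D}$ are real gauge terms and

$$
\gamma=\tfrac12(\Delta_b\Delta_b^\dagger+\Gamma_b\Gamma_b^\dagger),\qquad
T_{ab}=\mathrm{Tr}(3\Gamma_a\Gamma_b^\dagger+3\Delta_a^\dagger\Delta_b+\Pi_a\Pi_b^\dagger).
$$

The quark box diagram contributes $\dot V\supset-6S$, where $S=\mathrm{Tr}(M_q^\dagger M_q)^2$ and $M_q=(\tilde\Phi_a\Delta_a,\ \Phi_a\Gamma_a)$. Explicitly,

$$
S=K_{ba}K_{lk}\mathrm{Tr}(\Delta_a^\dagger\Delta_b\Delta_k^\dagger\Delta_l)+K_{ab}K_{kl}\mathrm{Tr}(\Gamma_a^\dagger\Gamma_b\Gamma_k^\dagger\Gamma_l)+\dots\tag{2.7}
$$

The omitted up-down term is a real multiple of $K_{11}K_{22}-K_{12}K_{21}$ and is CP even. The rest of the 1-loop $\dot V$ consists of the lepton box, terms linear in $T_{ab}$, and purely bosonic terms [12].

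## 3 CP violation scenarios

We choose the basis with $\Phi_2=\Phi_U$ and write $n^L=(\ell_1,\ell_2)$. The Yukawa sector is $\mathbb Z_2$ symmetric precisely when $c\in\{0,1\}$ and $\ell_1\ell_2=0$. The following scenarios are real counterparts of those in ref. [5], and together they cover all starting points (2.4).

**Scenario I: soft breaking.** The Yukawa sector is $\mathbb Z_2$ symmetric and $\lambda_6=\lambda_7=0$.

**Scenario II: hard breaking in the potential.** The Yukawa sector is $\mathbb Z_2$ symmetric and $(\lambda_6,\lambda_7)\ne(0,0)$.

**Scenario III: hard breaking in the Yukawa sector.** Either $0<c<1$ or $\ell_1\ell_2\neq0$. The potential is any real one.

**Main result.** *Fix a real potential and real $n^F$ at $\mu_0$. The potential stays real under 2-loop RG evolution, identically in the gauge couplings and the $Y_F$, if and only if the starting point belongs to scenario I. In all other cases its leading imaginary part is given in table 1. It cannot be removed by a change of basis if the two quantities in eq. (4.1) are non-zero.*

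| Quarks | Hard breaking | Loops | Leading imaginary part |
|---|---|---|---|
| $0<c<1$ | quark couplings | 5 | $V_{\rm odd}=-\frac{16}{5}c(4+5c^2)\,\mathcal Jt^5\,\mathrm{Im}K_{UD}\,(K_{UU}-K_{DD})$ |
| $c=0$ | $\ell_1\ell_2\ne0$ | 6 | $\mathrm{Im}\lambda_7=-\mathrm{Im}\lambda_6=-\frac{32}{15}\ell_1\ell_2\,\mathrm{Tr}e\;\mathcal Jt^6$ |
| $c=0$ | $\lambda_{6,7}$ only | 6 | $\mathrm{Im}\lambda_7=-\frac65\epsilon(3\lambda_7+5\lambda_6)\mathcal Jt^5$, $\ \mathrm{Im}\lambda_6=\frac65\epsilon(5\lambda_7+3\lambda_6)\mathcal Jt^5$ |
| $c=1$ | any | $6+j$ | $\mathrm{Im}\lambda_7=-5184\,\epsilon\,\lambda_7^{(j)}\mathcal J\,t^{j+5}/(j+5)!$ |

**Table 1.** The right-hand sides are evaluated at $\mu_0$. In the last row, $\lambda_7^{(j)}$ is the first non-zero derivative of the 1-loop running $\lambda_7(t)$, in the basis where only $\Phi_2$ couples to quarks. For generic gauge and lepton couplings, $j\le2$.

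## 4 Constraints

### Flavor traces

Every Taylor coefficient of the running potential is a polynomial with real coefficients in the starting parameters and in traces over fermion lines. By eq. (2.4), each quark trace is that of a *word*, meaning a product of the *letters* $u$ and $d$.

Complex conjugation of such a trace reverses the word. A cyclic word with at most two blocks of equal letters is its own reverse. So are $(ud)^3$ and any word $u^id^ju^kd^l$ with $i=k$ or $j=l$. All traces of at most five letters are therefore real. With six letters, the only complex ones are

$$
\mathrm{Im\,Tr}(uuddud)=\mathcal J,\qquad \mathrm{Im\,Tr}(uududd)=-\mathcal J.
$$

Give weight one to $\lambda_i$, to squared gauge couplings, and to $u$, $d$ and $e$. An $L$-loop term in a quartic coupling has weight $L+1$, and one in a mass parameter has weight $L$. Hence the potential is real through four loops.

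At five loops, only the quartic couplings can be complex, and only through a single six-letter trace with no further factor. Its $t^5$ coefficient follows from $\dot V=-6S$ and eq. (2.6) with the $T$ and $G$ terms dropped. We call this the *reduced flow*.

### Basis independence

Let $\mathbf r=(2\,\mathrm{Re}K_{12},\,2\,\mathrm{Im}K_{12},\,K_{11}-K_{22})$ and $r_0=K_{11}+K_{22}$. The $\mathbf r$-dependent part of $V$ has the form $\mathbf m\cdot\mathbf r+r_0\,\mathbf h\cdot\mathbf r+\mathbf r\cdot\Lambda\mathbf r$, with $\Lambda$ symmetric. A real basis exists if and only if some eigenvector of $\Lambda$ is orthogonal to both $\mathbf m$ and $\mathbf h$ [13]. In particular, it requires $\mathbf N\times\Lambda\mathbf N=0$, where $\mathbf N=\mathbf m\times\mathbf h$.

Define, at $\mu_0$,

$$
\begin{aligned}
\Omega&=(m_{11}^2-m_{22}^2)(\lambda_6+\lambda_7)+m_{12}^2(\lambda_1-\lambda_2),\\
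\Omega'&=(m_{11}^2-m_{22}^2)\lambda_5+m_{12}^2(\lambda_6-\lambda_7).
\end{aligned}\tag{4.1}
$$

For real $m_{12}^2$, and to first order in $\mathrm{Im}\lambda_i$, eq. (2.1) gives $\mathbf N\times\Lambda\mathbf N=\frac{\Omega}{64}(w_3,0,-w_1)$. Here

$$
w_1=2\Omega'\,\mathrm{Im}(\lambda_6+\lambda_7)-\Omega\,\mathrm{Im}\lambda_5,
$$

and $w_3=-\Omega\,\mathrm{Im}(\lambda_6-\lambda_7)$ whenever $\mathrm{Im}(\lambda_6+\lambda_7)=0$.

Suppose that $\Omega\Omega'\neq0$. A non-zero $V_{\rm odd}$ then violates CP in every basis if it has either $\mathrm{Im}\lambda_5=0$ or $\mathrm{Im}(\lambda_6+\lambda_7)=0$. The first row of table 1 has the second property and the other rows have the first. The derivations below show that $m_{12}^2$ is still real at the orders listed.

## 5 Perturbations of a $\mathbb Z_2$ symmetric quark sector

### 5.1 Linearized evolution

Write $\Delta_1=P\Delta_2$. Near type I write $\Gamma_1=R^\dagger\Gamma_2$, and near type II write $\Gamma_2=R\Gamma_1$. In this section $u$ and $d$ are the running matrices built from the unsuppressed couplings, so that $\gamma=(u+d)/2$.

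To first order in $P$ and $R$, the reduced flow near type I is

$$
\begin{gathered}
\dot u=3u^2-\tfrac32\{u,d\},\qquad \dot d=3d^2-\tfrac32\{u,d\},\\
\dot P=[\gamma,P]+2(Pd-dR),\qquad \dot R=-[\gamma,R]+2(uR-Pu).
\end{gathered}\tag{5.1}
$$

Near type II it is

$$
\begin{gathered}
\dot u=3u^2+\tfrac12\{u,d\},\qquad \dot d=3d^2+\tfrac12\{u,d\},\\
\dot P=[\gamma,P]-2(dP+Rd),\qquad \dot R=[\gamma,R]-2(uR+Pu).
\end{gathered}\tag{5.2}
$$

The box (2.7) feeds the potential through

$$
\begin{aligned}
\text{I}:&\quad\dot\lambda_7\supset-12\,\mathrm{Tr}(Pu^2+Rd^2),&&\dot\lambda_5\supset-12\,\mathrm{Tr}(PuPu+RdRd),\\
\text{II}:&\quad\dot\lambda_7\supset-12\,\mathrm{Tr}(Pu^2),&&\dot\lambda_6\supset-12\,\mathrm{Tr}(Rd^2).
\end{aligned}\tag{5.3}
$$

For a polynomial $X$ in $u$ and $d$, let $X^\sharp$ be obtained by exchanging $u\leftrightarrow d$. For type I, we also reverse every word.

Now add a source $\sigma(t)X_1$ to $\dot P$ and a source $\eta\,\sigma(t)X_1^\sharp$ to $\dot R$. Here $X_1$ is a letter, $\sigma$ is real and $\eta=\pm1$. The solution that vanishes at $t=0$ is

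$$
R=\eta P^\sharp,\qquad P=\sum_{n\ge1}\sigma_n(t)\,X_n\big(u(t),d(t)\big),\qquad X_{n+1}=\mathcal LX_n,\tag{5.4}
$$

where $\sigma_n$ is the $n$-fold integral of $\sigma$ from $0$, and

$$
\mathcal LX=[\gamma,X]-\dot X+\begin{cases}2Xd-2\eta\,dX^\sharp&\text{(I)},\\-2dX-2\eta\,X^\sharp d&\text{(II)}.\end{cases}\tag{5.5}
$$

This is verified by differentiating the series, using $\dot\sigma_{n+1}=\sigma_n$.

The words in $X_n$ have $n$ letters, so the first complex term in $\mathrm{Tr}(Pu^2)$ comes from $X_4$. To leading order in $t$,

$$
\mathrm{Im\,Tr}(Pu^2)=\omega\,\mathcal J\sigma_4(t),\qquad \mathrm{Im\,Tr}(Rd^2)=\pm\eta\,\omega\,\mathcal J\sigma_4(t).\tag{5.6}
$$

The upper sign holds for type I and the lower for type II. The number $\omega$ is the coefficient of $ddud$ in $X_4$ minus that of $dudd$. It is computed in appendix A and listed in table 2.

| Case | Type | $X_1$ | $\eta$ | $\omega$ |
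|---|---|---|---|---|
| a | I | $d$ | $-$ | $16$ |
| b | I | $u$ | $+$ | $-36$ |
| c | II | $d$ | $+$ | $-32$ |
| d | II | $u$ | $+$ | $-16$ |
| e | II | $u$ | $-$ | $4$ |

**Table 2.** The response coefficients in eq. (5.6).

### 5.2 Aligned starting values

Let $P=p+\tilde P$ and $R=r+\tilde R$, where $p$ and $r$ are real numbers and $\tilde P=\tilde R=0$ at $t=0$.

Near type II we have $c=p+r$. Eq. (5.2) shows that $\tilde P$ and $\tilde R$ obey case c with $\sigma=-2c$. Eqs. (5.3) and (5.6) then give

$$
\mathrm{Im}\lambda_7=-\mathrm{Im}\lambda_6=-12\,(-32)(-2c)\,\mathcal J\frac{t^5}{5!}=-\frac{32}{5}\,c\,\mathcal Jt^5.\tag{5.7}
$$

Near type I they obey case a with $\sigma=2(p-r)$. The two traces in $\mathrm{Im}\dot\lambda_7$ cancel at this order, while

$$
\mathrm{Im\,Tr}(PuPu+RdRd)=2(p-r)\,\mathrm{Im\,Tr}(\tilde Pu^2)+2\,\mathrm{Im\,Tr}(\tilde Pu\tilde Pu).
$$

Appendix A gives $\mathrm{Im\,Tr}(X_1uX_3u)=-4\mathcal J$ and $\mathrm{Im\,Tr}(X_2uX_2u)=-2\mathcal J$. The right-hand side therefore equals

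$$
(p-r)^2\,\mathcal J\,\frac{t^4}{4!}\Big[4\cdot16+8\big(8\cdot(-4)+6\cdot(-2)\big)\Big]=-12(p-r)^2\mathcal Jt^4.
$$

Integrating eq. (5.3), we find

$$
\mathrm{Im}\lambda_5=\frac{144}{5}(p-r)^2\mathcal Jt^5.\tag{5.8}
$$

### 5.3 The 2-loop source

Suppose that the full 1-loop flow keeps $P=R=0$. For $c=0$ this holds if $\ell_1\ell_2=0$. For $c=1$ it always holds after a real, scale dependent rotation of the doublets, because $T_{ab}$ acts equally on up and down quarks.

The potential is then real at order $\epsilon^0$. At order $\epsilon$, the 2-loop RGEs supply the sources derived in appendix B:

$$
\dot P\supset-6\epsilon\lambda_7(t)\,u,\qquad
\dot R\supset\begin{cases}-6\epsilon\lambda_7(t)\,d&\text{(I)},\\-6\epsilon\lambda_6(t)\,d&\text{(II)}.\end{cases}\tag{5.9}
$$

The terms left out of eqs. (5.1)–(5.3) do not affect the lowest power of $t$ in the imaginary part, for the following reasons.

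- Gauge terms and diagonal traces rescale $u$, $d$, $P$ and $R$ by real factors. Each use costs a power of $t$ and adds no letter.
- The off-diagonal scalar anomalous dimension adds multiples of the unit matrix to $\dot P$ and $\dot R$. For type II, this produces each word length one power of $t$ later than eq. (5.9). For type I the two multiples are equal, and $P=R\propto1$ is a change of basis that produces no words.
- The traces in $T_{12}$ have one letter fewer than those in eq. (5.3). They become complex one power of $t$ later.
- The 2-loop terms of $\dot V$ are evaluated at $P=R=0$. Their traces have at most three letters and are real.

Thus the leading imaginary part follows from eqs. (5.3), (5.6) and (5.9). The other parameters of the potential become complex only at higher powers of $t$.

For type I we have case b with $\sigma=-6\epsilon\lambda_7(t)$. If $\lambda_7(t)=\lambda_7^{(j)}t^j/j!+\dots$, then

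$$
\mathrm{Im}\lambda_7=-24\,(-36)\,\mathcal J\sigma_5=-5184\,\epsilon\,\lambda_7^{(j)}\mathcal J\,\frac{t^{j+5}}{(j+5)!}.\tag{5.10}
$$

For type II the source is the sum of cases d and e, with $\sigma=-3\epsilon(\lambda_7+\eta\lambda_6)$. This gives

$$
\mathrm{Im}\lambda_7=-\tfrac65\,\epsilon\,(3\lambda_7+5\lambda_6)\,\mathcal Jt^5,\qquad
\mathrm{Im}\lambda_6=\tfrac65\,\epsilon\,(5\lambda_7+3\lambda_6)\,\mathcal Jt^5.\tag{5.11}
$$

## 6 Results

### 6.1 Scenario I

The symmetry preserves the form of the Yukawa sector and keeps $\lambda_6=\lambda_7=0$. Every term in $\dot\lambda_5$ contains $\lambda_5$, and every term in $\dot m_{12}^2$ contains $m_{12}^2$ or its conjugate. At $L$ loops their traces therefore have at most $L$ letters. The potential stays real with RGEs of up to five loops, as shown in ref. [7]. This proves one direction of the main result.

The scalar vertices nevertheless violate CP. Let $H_2$ have mass $M$ and let $H_1$ be massless, in the unbroken phase. Consider the one-particle irreducible four-scalar function at generic Euclidean momenta of size $q\ll M$.

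By the large-mass expansion [14], internal $H_2$ lines shrink to points, up to corrections of order $q^2/M^2$. Only $H_1$ propagates, and $H_2$ appears on external legs. The leading logarithms are then given by couplings evolved from $M$ to $q$, with internal doublet indices restricted to $H_1$. The reduced flow of this theory is exactly eq. (5.1), with

$$
(\Phi_2,\Phi_1)=(H_1,H_2),\qquad p=a_U,\qquad r=a_D,\qquad t=\epsilon\ln(q/M).
$$

This labeling identifies $Z_5$ with $\lambda_5^*$ and $Z_6$ with $\lambda_7^*$. For types II and Y, we have $a_U-a_D=2/\sin2\beta$, and eq. (5.8) gives the five-loop term

$$
\mathrm{Im}Z_5^{\rm eff}(q)=-\frac{576}{5}\,\frac{\mathcal J_{\rm SM}}{\sin^22\beta}\,t^5+\text{lower powers of }t.\tag{6.1}
$$

For types I and X, $a_U=a_D=\cot\beta$. Since $H_2$ is external, we may shift to $\Phi_2=H_1+\cot\beta\,H_2$ without changing any propagator. Then $P=R=0$ and $\lambda_7=Z_6-Z_1\cot\beta$.

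The 1-loop matching at $M$ is real and adds no letters to $P$ or $R$, because only one doublet couples to the quark line. A constant shift of $p-r$ would not contribute either, by the cancellation noted in section 5.2. Eq. (5.10) with $j=0$ thus gives the highest logarithm at six loops,

$$
\mathrm{Im}Z_6^{\rm eff}(q)=\frac{216}{5}\,\epsilon\,(Z_6-Z_1\cot\beta)\,\mathcal J_{\rm SM}\,t^5+\dots\tag{6.2}
$$

The terms (6.1) and (6.2) depend on momentum, so no phase in $\lambda_5$ or $m_{12}^2$ can cancel them. They are cut off at $M$ and require no counterterm.

### 6.2 Scenario II

For type II quark couplings, eq. (5.11) is the third row of table 1. It implies

$$
\mathrm{Im}(\lambda_6^*\lambda_7)=-\tfrac65\,\epsilon\,(5\lambda_6^2+6\lambda_6\lambda_7+5\lambda_7^2)\,\mathcal Jt^5.\tag{6.3}
$$

The quadratic form is positive definite, so no choice of $(\lambda_6,\lambda_7)\neq(0,0)$ avoids the leak.

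For type I quark couplings with $\lambda_7\ne0$, eq. (5.10) gives $\mathrm{Im}\lambda_7=-\frac{216}{5}\epsilon\lambda_7\mathcal Jt^5$. If $\lambda_7=0$ at $\mu_0$, we must show that the 1-loop flow generates it. We allow for general $n^L$, as this is needed below.

In the rotating basis of section 5.3, the off-diagonal anomalous dimension acts on $V$ as $\dot\Phi_1=2\ell_1\ell_2\,\mathrm{Tr}e\;\Phi_2$. The lepton box adds $-2\,\mathrm{Tr}e^2\,K_{LL}^2$ to $\dot V$. Together with the scalar terms [12], this gives at $\lambda_7=0$

$$
\dot\lambda_7=2(3\lambda_3+2\lambda_4+\lambda_5)\lambda_6+2\ell_1\ell_2\left[(\lambda_3+\lambda_4+\lambda_5)\,\mathrm{Tr}e-2\ell_2^2\,\mathrm{Tr}e^2\right].\tag{6.4}
$$

In scenario II, $\ell_1\ell_2=0$ and $\lambda_6\ne0$. Hence $j=1$ unless $3\lambda_3+2\lambda_4+\lambda_5=0$. In that case, $\ddot\lambda_7$ contains the term $\frac{27}{2}g^4\lambda_6$, which comes from $\dot\lambda_3\supset\frac94g^4$. So $j=2$ for generic values of the $SU(2)_L$ coupling $g$.

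### 6.3 Scenario III

**Breaking by the quark couplings.** We first determine the form of the $t^5$ term for arbitrary $c$, and then fix its coefficients from section 5.2.

The term is built from the doublets $\Phi_U$ and $\Phi_D$. Its CP-odd part is therefore $\mathcal J\,\mathrm{Im}K_{UD}$ times a combination of $K_{UU}$, $K_{DD}$ and $\mathrm{Re}K_{UD}$.

The reduced flow is invariant under $\Delta_a\leftrightarrow\Gamma_a$ together with $K_{ab}\to K_{ba}$. This operation reverses the sign of $\mathcal J$, leaves $K_{UD}$ unchanged and exchanges $K_{UU}\leftrightarrow K_{DD}$. Only the combination $K_{UU}-K_{DD}$ is allowed.

To find the dependence on $c$, temporarily let the $n^F$ be complex, with $\Delta_a=n_a^{U*}Y_U$. The twelve Yukawa matrices supply three copies each of $n^U$, $n^{U*}$, $n^D$ and $n^{D*}$. Every doublet contraction pairs a starred vector with an unstarred one.

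The monomial $K_{UD}K_{UU}$ uses four of these vectors. It leaves one $n^{U*}$, two $n^U$, three $n^{D*}$ and two $n^D$. Any pairing of these contains either one or three mixed products, each equal to $c$ for real vectors. Hence

$$
V_{\rm odd}=c\,(A+Bc^2)\,\mathcal Jt^5\;\mathrm{Im}K_{UD}\,(K_{UU}-K_{DD}),\tag{6.5}
$$

where $A$ and $B$ are pure numbers.

Near $c=0$, the field structure in eq. (6.5) is $-\mathrm{Im}K_{12}\,(K_{22}-K_{11})$. Comparison with eqs. (2.2) and (5.7) gives $A=-64/5$. Near $c=1$, it is $2(p-r)^2\,\mathrm{Im}K_{12}\,\mathrm{Re}K_{12}$, and eq. (5.8) gives $A+B=-144/5$. Therefore

$$
\boxed{\,V_{\rm odd}=-\frac{16}{5}\,c\,(4+5c^2)\,\mathcal Jt^5\;\mathrm{Im}K_{UD}\,(K_{UU}-K_{DD})\,}\tag{6.6}
$$

This is non-zero for all $0<c<1$. It is independent of the starting potential and of the gauge and lepton couplings. Since $n^U$ and $n^D$ are unit vectors, $K_{UU}-K_{DD}$ has no $r_0$ component, and so $\mathrm{Im}(\lambda_6+\lambda_7)=0$.

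In the Higgs basis defined at $\mu_0$, eq. (6.6) reads

$$
\begin{gathered}
\mathrm{Im}Z_5=-2(1-a_Ua_D)\,\mathcal N,\qquad \mathrm{Im}Z_6=-\mathrm{Im}Z_7=(a_U+a_D)\,\mathcal N,\\
\mathcal N=\tfrac85\,(a_U-a_D)^2(1+a_Ua_D)\left[9(1+a_Ua_D)^2+4(a_U-a_D)^2\right]\mathcal J_{\rm SM}\,t^5.
\end{gathered}\tag{6.7}
$$

The coefficient of $t^5$ is proportional to the highest pole of the five-loop counterterm [15]. The real aligned model was known to need flavor-violating Yukawa counterterms at one loop [11]. Eq. (6.7) shows that, even with those included, its potential needs an imaginary counterterm.

**Breaking by the lepton couplings.** Let $\ell_1\ell_2\ne0$ and $c=0$. Without leptons, the 1-loop flow keeps the potential real. By the counting in section 4, the only possible imaginary $t^6$ term is then proportional to $\mathcal J\,\mathrm{Tr}e$, and it occurs in the quartic couplings.

This term arises from $T_{12}=\ell_1\ell_2\,\mathrm{Tr}e$, which generates $p=r=\ell_1\ell_2\,\mathrm{Tr}e\;t$. We thus have case c with $\sigma=-4\ell_1\ell_2\,\mathrm{Tr}e\;t$, and

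$$
\mathrm{Im}\lambda_7=-\mathrm{Im}\lambda_6=-\frac{32}{15}\,\ell_1\ell_2\,\mathrm{Tr}e\;\mathcal Jt^6.\tag{6.8}
$$

Finally, let $\ell_1\ell_2\ne0$ and $c=1$. Either $\lambda_7\neq0$, or the $\mathrm{Tr}e^2$ term in eq. (6.4) makes $\dot\lambda_7$ non-zero for generic $Y_L$. Eq. (5.10) then applies with $j\le1$. This completes the proof of the main result.

## 7 Conclusions

We have shown that hard $\mathbb Z_2$ breaking alone makes CP violation spread from the Yukawa sector to the scalar potential. The CKM phase is a sufficient source, whether the breaking sits in the quark couplings, the lepton couplings or the quartic couplings. The leading coefficients are given in table 1. They confirm, for all models with hard breaking and real alignment, the kind of divergent leak anticipated in refs. [6, 7].

The effect is very small. For $a_U=0$ and $a_D=50$, eq. (6.7) gives $\mathrm{Im}Z_6\approx4\times10^{-15}\,t^5$. Fits that neglect these phases are therefore unaffected in practice, although their assumption of a real potential cannot hold at all scales.

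With soft breaking, the CKM phase produces the finite CP-odd vertices in eqs. (6.1) and (6.2). We have not decided whether that model also has the seven-loop divergence expected in ref. [7]. Such a term would begin as a single logarithm, which iteration of the 1- and 2-loop RGEs cannot reach.

## A Computation of the response coefficients

The part $\delta X=[\gamma,X]-\dot X$ of eq. (5.5) obeys the product rule. On single letters it gives

$$
\begin{aligned}
\text{I}:&\quad\delta u=-3uu+ud+2du,&&\delta d=2ud+du-3dd,\\
\text{II}:&\quad\delta u=-3uu-ud,&&\delta d=-du-3dd.
\end{aligned}
$$

The action of $\mathcal L$ on words of one and two letters follows:

| $X$ | $\mathcal LX$, type I | $\mathcal LX$, type II |
|---|---|---|
| $u$ | $-3uu+3ud+2du-2\eta dd$ | $-3uu-ud-2du-2\eta dd$ |
| $d$ | $2ud+(1-2\eta)du-dd$ | $-2\eta ud-du-5dd$ |
| $uu$ | $-6uuu+3uud+3udu+2duu-2\eta ddd$ | $-6uuu-uud-udu-2duu-2\eta ddd$ |
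| $ud$ | $-uud+udu+(2-2\eta)dud$ | $-3uud-udu-4udd-(2+2\eta)dud$ |
| $du$ | $2udu-2duu+3dud-(1+2\eta)ddu$ | $-4duu-2\eta udd-dud-5ddu$ |
| $dd$ | $-2\eta duu+2udd+3dud+ddu-4ddd$ | $-2\eta uud-dud-ddu-8ddd$ |

For the five cases of table 2, the coefficients are:

| Case | $X_2$: $(uu,ud,du,dd)$ | $X_3$: $(uuu,uud,udu,duu,udd,dud,ddu,ddd)$ |
|---|---|---|
| a | $(0,2,3,-1)$ | $(0,-2,8,-8,-2,14,2,4)$ |
| b | $(-3,3,2,-2)$ | $(18,-12,-2,-6,-4,0,-8,14)$ |
| c | $(0,-2,-1,-5)$ | $(0,16,2,4,10,14,10,40)$ |
| d | $(-3,-1,-2,-2)$ | $(18,10,4,14,8,8,12,22)$ |
| e | $(-3,-1,-2,2)$ | $(18,10,4,14,0,0,8,-22)$ |

As a check, set $u=d=1$. Then $\mathcal L$ multiplies an $n$-letter word by $2-2\eta$ for type I and by $-4n-2-2\eta$ for type II. This reproduces the sums of all entries.

Let $x_w$ be the coefficient of the word $w$ in $X_3$. Collecting the terms $ddud$ and $dudd$ in $\mathcal LX_3$ gives

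$$
\begin{aligned}
\omega_{\rm I}&=(3x_{ddu}-x_{dud}+3x_{ddd}-2\eta x_{udu})-(2x_{udd}+3x_{ddd}-2\eta x_{uud}),\\
\omega_{\rm II}&=(-x_{ddu}-5x_{dud}-x_{ddd}-2\eta x_{uud})-(-2x_{udd}-4x_{dud}-x_{ddd}-2\eta x_{udu}).
\end{aligned}
$$

Inserting the rows above yields table 2.

For the quadratic traces in case a, we have $X_1=d$ and $X_2u=2udu+3duu-ddu$. Hence

$$
\begin{aligned}
\mathrm{Im\,Tr}(X_1uX_3u)&=(x_{udd}-x_{ddu})\,\mathcal J=-4\mathcal J,\\
\mathrm{Im\,Tr}(X_2uX_2u)&=-4\,\mathrm{Im\,Tr}(ddu\,udu)-6\,\mathrm{Im\,Tr}(ddu\,duu)=-2\mathcal J.
\end{aligned}
$$

## B The 2-loop Yukawa term

At $P=R=0$, the quark and gauge couplings conserve a $U(1)$ symmetry under which $P$ and $R$ are charged. A source for them needs a quartic vertex or a lepton loop that mixes the doublets.

The general 2-loop Yukawa RGE [16] has two such contributions. One is the scalar anomalous dimension, treated in section 5.3. The other is $-2\lambda_{abcd}Y^bY^{\dagger c}Y^d$, in the notation for real scalars.

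A fermion bubble inside the 1-loop vertex gives no source, since the external scalar then attaches to the quark line. This term is $Y_2^{bc}(S)\,Y^bY^{\dagger a}Y^c$, although it is sometimes printed with the free index on the bubble.

Write the quartic potential as $V_4=\frac12\lambda_{ab,kl}K_{ab}K_{kl}$, with $\lambda_{ab,kl}=\lambda_{kl,ab}$. The quartic term contracts three derivatives of $V_4$ with one derivative on each factor of $M_qM_q^\dagger M_q$. With $\alpha,\beta,\rho$ denoting $SU(2)_L$ indices, we have

$$
\frac{\partial^3V_4}{\partial\Phi_k^{\alpha*}\,\partial\Phi_l^\beta\,\partial\Phi_m^{\rho*}}=\lambda_{kl,ma}\,\delta_{\alpha\beta}\Phi_a^\rho+\lambda_{ka,ml}\,\delta_{\rho\beta}\Phi_a^\alpha,
$$

$$
(M_qM_q^\dagger)^{\alpha\beta}=\Phi_k^\alpha\Phi_l^{\beta*}\,\Gamma_k\Gamma_l^\dagger+\left(\delta_{\alpha\beta}K_{lk}-\Phi_k^\alpha\Phi_l^{\beta*}\right)\Delta_l\Delta_k^\dagger.
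$$

The structure $\Phi_k^\alpha\Phi_l^{\beta*}$ yields $\lambda_{kl,ma}+2\lambda_{ka,ml}$, and $\delta_{\alpha\beta}K_{lk}$ yields $2\lambda_{kl,ma}+\lambda_{ka,ml}$. Therefore

$$
\dot\Gamma_a\supset-2\epsilon\left[(\lambda_{kl,ma}+2\lambda_{ka,ml})\,\Gamma_k\Gamma_l^\dagger\Gamma_m+(\lambda_{kl,ma}-\lambda_{ka,ml})\,\Delta_l\Delta_k^\dagger\Gamma_m\right].
$$

For real couplings, $\dot\Delta_a$ follows from $\Gamma\leftrightarrow\Delta$.

For type I, take $a=1$ and $k=l=m=2$. The first term is $-6\epsilon\lambda_7\,d\,\Gamma_2$ and the second vanishes. For type II, take $a=2$ and $m=1$. The first term has $k=l=1$ and equals $-6\epsilon\lambda_6\,d\,\Gamma_1$, while the second has $k=l=2$ and vanishes. In both types, the up sector gives $\dot\Delta_1\supset-6\epsilon\lambda_7\,u\,\Delta_2$. This is eq. (5.9).
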